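# Share Guarantees in Fair Public Decision Making

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conitzer, Freeman and Shah showed that in public decision making with $n$ players, the maximum Nash welfare (MNW) solution is Pareto optimal, is proportional up to one issue, and gives every player a $1/n$ fraction of her round robin share. We determine the exact fraction for every $n$. It is the positive root of $\alpha(1+\alpha)^{n-1}=1$, which is about $(\ln n)/n$, and it is also exact for the maximin share. For private goods we settle their question about the corresponding constant, which is $0.5913\ldots$. No welfarist mechanism does better than MNW, for these or any other shares. Outside that class, we show that Pareto optimality, proportionality up to one issue and the full round robin share are always compatible with $3/4$ of the maximin share and with the best possible fraction of the truncated proportional share.

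## 1 Introduction

Fair division traditionally concerns private goods, each of which benefits only its recipient. Many collective choices are different. Housemates who settle on a paint color, a thermostat setting and a pet all live with the same three decisions, and one decision may please several of them. Fairness then means that each person does well enough on the agenda as a whole.

Conitzer, Freeman and Shah [7] formalized this as *public decision making*. Because proportionality may be unattainable, they introduced three relaxations: proportionality up to one issue (Prop1), the round robin share (RRS), and the pessimistic proportional share (PPS). Their central result is that the MNW solution satisfies Pareto optimality (PO) and Prop1 and approximates RRS and PPS. They placed the approximation factor between $1/n$ and $O((\log n)/n)$. For private goods they placed the RRS factor between $1/2$ and $2/3$, and asked whether it exceeds $1/2$.

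We ask how much MNW guarantees exactly, whether another welfare objective could guarantee more, and how much more is possible by other means.

### 1.1 Our Results

Let $\alpha_n$ be the positive root of $\alpha(1+\alpha)^{n-1}=1$. Thus $\alpha_2\approx0.618$, $\alpha_3\approx0.466$, and $n\alpha_n=\ln n-\ln\ln n+o(1)$. We show that MNW gives every player an $\alpha_n$ fraction of her truncated proportional share (TPS), which is at least her maximin share (MMS), her RRS and her PPS. The factor is exact for all four shares and every $n$.

For private goods, the worst-case RRS factor over all $n$ is exactly $1/h$, where
$$h=1+\tfrac12+\tfrac16+\tfrac1{42}+\tfrac1{1806}+\cdots=1.6910\ldots$$

These limits apply to every welfare objective. We prove that any share guaranteed by some welfarist mechanism is also guaranteed by MNW (Theorem 5).

Finally, we give a mechanism that keeps PO and Prop1, satisfies RRS exactly, and gives constant fractions of MMS and TPS.

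| | PO, Prop1 | PPS | RRS | MMS | TPS |
|---|---|---|---|---|---|
| MNW, public decisions [7] | ✓ | $1/n$ | $1/n$ | | |
| MNW, public decisions (Th. 1) | ✓ | $\alpha_n$ † | $\alpha_n$ † | $\alpha_n$ † | $\alpha_n$ † |
| MNW, private goods [7] | ✓ | ✓ | $1/2$ | | |
| MNW, private goods (Th. 3) | ✓ | ✓ | $1/h$ † | | |
| Kahana [14] | ✓ | ✓ | ✓ | | |
| Theorem 6 | ✓ | ✓ | ✓ | $3/4$ | $\frac n{2n-1}$ ‡ |

*Table 1: Guarantees. † Exact for MNW and optimal among welfarist mechanisms. ‡ Optimal among all mechanisms.*

### 1.2 Related Work

Apart from [7], the closest work is that of Kahana [14], who recently proved that PO, Prop1 and RRS are compatible. Theorem 6 strengthens this result. We use his utility target for Prop1 and build on his counting argument. Fain, Munagala and Shah [8] study group guarantees for public goods. Garg, Kulkarni and Murhekar [10] obtain Prop1 and $1/n$-RRS for MNW when a fixed number of public goods is selected.

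For private goods, Caragiannis et al. [5] found the exact MMS factor of MNW, $2/(1+\sqrt{4n-3})$. The TPS is due to Babaioff, Ezra and Feige [3]. Existence of $3/4$-MMS allocations was proved by Ghodsi et al. [12]. We use the reductions and initial bags of Garg and Taki [11] and a normalization step of Akrami et al. [1]. Larger factors, such as $7/9$ [13], are known for MMS alone, and $2/3$ is known together with envy-freeness up to one good [2].

MNW is the only welfarist rule that is envy-free up to one good [18]; see [6] for further characterizations. Theorem 5 is of a different kind, since it compares welfarist rules on an arbitrary share. The constant $h$ is familiar from harmonic bin packing [15], and our proof uses rounding functions of the type studied by Fekete and Schepers [9].

## 2 Model

There are $n\ge2$ players and $m$ issues, each with finitely many alternatives. An *outcome* $\mathbf c$ selects an alternative $c_t$ on each issue $t$. It gives player $i$ utility $u_i(\mathbf c)=\sum_tu_i^t(c_t)$, where all terms are nonnegative. *Private goods division* is the special case in which each issue decides who receives one good.

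Write $u^t_{\max}(i)$ for the largest utility that $i$ can get from issue $t$. Let $v_i(1)\ge v_i(2)\ge\cdots$ be these *issue maxima* in sorted order. Let $p=\lfloor m/n\rfloor$ and $x_+=\max\{x,0\}$.

### 2.1 Efficiency and Fairness

**Efficiency.** An outcome is PO if no other outcome is at least as good for everyone and better for someone.

**Shares.** For fixed $n$, a *share* is a nonnegative function of a player's vector of issue maxima that is homogeneous of degree one. The same function is used for all players. An outcome *satisfies* a share if every player's utility is at least her share. We use the following shares and their multiples, such as $\alpha$-RRS:
$$\mathrm{Prop}_i=\frac1n\sum_rv_i(r),\qquad \mathrm{RRS}_i=\sum_{k=1}^pv_i(kn),\qquad \mathrm{PPS}_i=\sum_{r=m-p+1}^mv_i(r).$$
Further, $\mathrm{MMS}_i$ is the largest $\mu$ such that her issue maxima can be split into $n$ parts of sum at least $\mu$ each. And $\mathrm{TPS}_i$ is the largest $\tau$ with $\sum_r\min\{v_i(r),\tau\}\ge n\tau$. It is known [3, 7] that
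$$\mathrm{PPS}_i\le\mathrm{RRS}_i\le\mathrm{MMS}_i\le\mathrm{TPS}_i\le\mathrm{Prop}_i.$$

**Proportionality up to one issue.** The *gain* of player $i$ on issue $t$ is $u^t_{\max}(i)-u_i^t(c_t)$. An outcome is Prop1 if each player's utility plus her largest gain is at least $\mathrm{Prop}_i$.

### 2.2 Mechanisms

**Maximum Nash welfare.** An MNW outcome gives positive utility to a largest possible set $S$ of players, and maximizes $\prod_{j\in S}u_j(\mathbf c)$. Our guarantees hold for every MNW outcome.

**Welfarist mechanisms.** Fix a complete and transitive relation $\succeq$ on $\mathbb R_{\ge0}^n$ such that $x\succ y$ whenever $x$ Pareto dominates $y$. A *welfarist* mechanism always returns an outcome whose utility vector is $\succeq$-maximal. We assume no continuity, symmetry or scale invariance.

### 2.3 Examples

**Example 1.** This is a tuned version of a construction in [7]. Let $\beta=1/\alpha_n$, so that $\beta^n=(1+\beta)^{n-1}$, and let $1<\tau<\beta$. There are $n$ issues, each with the alternatives *keep* and *yield*. Yielding any issue gives $\tau$ to player 1 alone. Keeping issue 1 gives 1 to everyone. Keeping issue $t\ge2$ gives $\beta$ to player $t$ alone. All five shares of player 1 equal $\tau$.

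Keeping every issue has Nash welfare $(1+\beta)^{n-1}$. Keeping issue 1 and yielding $k\ge1$ others gives $(1+k\tau)(1+\beta)^{n-1-k}$, which is smaller. Yielding only issue 1 gives $\tau\beta^{n-1}<\beta^n$, and yielding it together with another issue gives zero. So the unique MNW outcome keeps every issue, and player 1 gets utility 1.

**Example 2** ([3]). With $2n-1$ private goods worth 1 to everyone, each TPS is $(2n-1)/n$, but someone gets at most one good. So no mechanism guarantees more than $\frac n{2n-1}$-TPS.

## 3 Approximate Satisfiability by Welfare Maximization

We begin with public decisions. The next result strengthens Theorems 4 and 8 of [7].

**Theorem 1.** *Every MNW outcome $\mathbf c$ is PO and has the following properties.*

*(a) For every player $i$, $u_i(\mathbf c)+G_i/n\ge\mathrm{Prop}_i$, where $G_i$ is the sum of her $n-1$ largest gains. In particular, $\mathbf c$ is Prop1.*

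*(b) It satisfies $\alpha_n$-TPS, and hence $\alpha_n$-MMS, $\alpha_n$-RRS and $\alpha_n$-PPS.*

*For every $n$ and each of these four shares, the factor $\alpha_n$ cannot be increased.*

The proof uses the classical majorization inequalities of Karamata, Tomić and Weyl; see [16].

**Lemma 2.** *Let $x_1\ge x_2\ge\cdots$ and $y_1,y_2,\ldots$ be finite nonnegative sequences, padded with zeros. Suppose $\sum_{r\le k}x_r\le\sum_{r\le k}y_r$ for all $k$. Let $\varphi$ be convex with $\varphi(0)=0$. If $\varphi$ is nondecreasing, or the two totals are equal, then $\sum_r\varphi(x_r)\le\sum_r\varphi(y_r)$.*

*Proof of Theorem 1.* A Pareto improvement would enlarge $S$ or increase the product, so $\mathbf c$ is PO. Fix a player $i$ with gains $\gamma_t$, padded with zeros if $m<n-1$. For $j\in S\setminus\{i\}$ put $x_{jt}=u_j^t(c_t)/u_j(\mathbf c)$, so that $\sum_tx_{jt}=1$.

Suppose $u_i(\mathbf c)=0$. Every issue with $u^t_{\max}(i)>0$ has $x_{jt}=1$ for some $j$, since otherwise switching it in favor of $i$ would enlarge $S$. So there are at most $n-1$ such issues. Then $\mathrm{TPS}_i=0$ and $G_i=n\,\mathrm{Prop}_i$, and both claims hold.

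Otherwise, scale so that $u_i(\mathbf c)=1$. Switching one issue to her favorite alternative cannot increase the product, so
$$(1+\gamma_t)\prod_j(1-x_{jt})\le1\qquad\text{for every }t.\tag{1}$$

For (a), inequality (1) gives $\gamma_t/(1+\gamma_t)\le\sum_jx_{jt}$. Let $\gamma$ be the $(n-1)$-th largest gain and let $R=\sum_t\gamma_t-G_i$. Then
$$\frac{(n-1)\gamma+R}{1+\gamma}=\sum_t\frac{\min\{\gamma_t,\gamma\}}{1+\gamma}\le\sum_t\frac{\gamma_t}{1+\gamma_t}\le n-1.$$
Hence $R\le n-1$, and $n\,\mathrm{Prop}_i=1+R+G_i\le n+G_i$.

For (b), let $\tau=\mathrm{TPS}_i$. We may assume $\tau>1$. We have
$$\sum_t\min\{\gamma_t,\tau\}\ge\sum_t\left(\min\{u^t_{\max}(i),\tau\}-u_i^t(c_t)\right)\ge n\tau-1.$$
So we can choose $0\le y_t\le\min\{\gamma_t,\tau\}$ with $\sum_ty_t=n\tau-1$. By (1) and continuity, there are $z_{jt}\in[0,x_{jt}]$ with
$$(1+y_t)\prod_j(1-z_{jt})=1\qquad\text{for every }t.\tag{2}$$
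We multiply these equations over all issues and bound the factors player by player.

Equation (2) forces $z_{jt}\le\tau/(1+\tau)$, and also $\sum_tz_{jt}\le1$. Apply Lemma 2 with $\varphi(z)=-\ln(1-z)$ and the comparison sequence $(\frac\tau{1+\tau},\frac1{1+\tau})$. For each $j$ this gives
$$\prod_t(1-z_{jt})\ge\frac{\tau}{(1+\tau)^2}.$$
Apply it again with $\varphi(y)=-\ln(1+y)$ and the $n$-term comparison sequence $(\tau,\ldots,\tau,\tau-1)$. This gives $\prod_t(1+y_t)\ge\tau(1+\tau)^{n-1}$. There are at most $n-1$ players $j$, so
$$1\ge\tau(1+\tau)^{n-1}\left(\frac\tau{(1+\tau)^2}\right)^{n-1}=\frac{\tau^n}{(1+\tau)^{n-1}}.$$
For $\alpha=1/\tau$ this reads $\alpha(1+\alpha)^{n-1}\ge1$. Thus $u_i(\mathbf c)/\mathrm{TPS}_i\ge\alpha_n$.

For the upper bound, let $\tau\to1/\alpha_n$ in Example 1. ∎

We turn to private goods. Define
$$q_1=1,\qquad q_{k+1}=q_k(q_k+1),\qquad\sigma_k=\frac1{q_k+1},\qquad h_K=\sum_{k\le K}\frac1{q_k}.$$
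The numbers $q_k$ are $1,2,6,42,1806,\ldots$, and $h=\lim_K h_K$. Note that $q_j+1$ divides $q_k$ for $j<k$. Since $\sigma_j=1/q_j-1/q_{j+1}$,
$$\sum_{j<k}\sigma_j=1-\frac1{q_k}.\tag{3}$$

**Theorem 3.** *Let $\rho_n$ be the largest factor such that every MNW allocation of private goods among $n$ players satisfies $\rho_n$-RRS. Then $\rho_n\ge1/h_K$ whenever $n\le q_K$, with equality when $n=q_K$. Moreover,*
$$\inf_n\rho_n=\lim_{n\to\infty}\rho_n=1/h=0.5913\ldots$$

For instance, $\rho_2=2/3$, $\rho_6=3/5$ and $\rho_{42}=42/71$. We need a numerical lemma, which is proved in the appendix.

**Lemma 4.** *Let $1>s_1\ge s_2\ge\cdots>0$ be a finite sequence with $\sum_j(\lceil Qs_j\rceil-1)\le Q-2$ for every integer $Q\ge2$. If $k$ is the first index with $s_k>\sigma_k$, then $\sum_js_j/(1-s_j)\le h_{k+1}$.*

*Proof of Theorem 3.* We start with the lower bound. Let $n\le q_K$, let $(A_1,\ldots,A_n)$ be an MNW allocation, and let $\mathrm{RRS}_i>0$. By Theorem 1 we may scale so that $u_i(A_i)=1$. Say that a good of value $a$ to player $i$ has *size* $a/(1+a)$.

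For $j\in S\setminus\{i\}$, inequality (1) bounds the size of each $g\in A_j$ by $u_j(g)/u_j(A_j)$. By PO, players outside $S$ hold nothing that $i$ values. So each other player's bundle has total size at most 1.

Let $a_k=v_i(kn)$. For each $k\le p$ with $a_k>0$, lower the values of the goods that $i$ ranks $(k-1)n+1,\ldots,kn$ to $a_k$. Discard all other goods. We are left with $n$ goods of size $s_k=a_k/(1+a_k)$ for each such $k$, and their total value is $n\,\mathrm{RRS}_i$. Her own bundle has value at most 1, and every other bundle has size at most 1.

*Case 1: no index $k<K$ has $s_k>\sigma_k$.* By (3), the goods outside $A_i$ have total size at most $n-1\le n\sum_{k<K}\sigma_k$. So Lemma 2 compares their sizes with the sequence consisting of $n$ copies of each of $\sigma_1,\ldots,\sigma_{K-1}$. A good of size $s$ has value $s+\varphi(s)$, where $\varphi(s)=s^2/(1-s)$ is convex and increasing, and $\varphi(\sigma_k)=1/q_{k+1}$. Therefore
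$$n\,\mathrm{RRS}_i\le1+(n-1)+n\sum_{k<K}\frac1{q_{k+1}}=nh_K.$$

*Case 2: some index $k<K$ has $s_k>\sigma_k$.* Fix an integer $Q\ge2$, and give a good of size $s$ the integer weight $w=\lceil Qs\rceil-1<Qs$. Each other player's bundle then has weight at most $Q-1$.

A good of weight $w\ge1$ has value greater than $w/(Q-w)\ge w/(Q-1)$. So her own bundle has weight strictly less than $Q-1$. The total weight is thus less than $n(Q-1)$, which gives $\sum_j(\lceil Qs_j\rceil-1)\le Q-2$. Lemma 4 now yields $\mathrm{RRS}_i\le h_K$.

For the upper bounds, a *$q$-bundle* consists of $q+1$ goods. Each is worth 1 to the bundle's owner, $1/q$ to player 1, and zero to everyone else. Give player 1 goods of total value 1 that nobody else values. Give each other player either one $q$-bundle, for some $q$, or one good that only she values.

This allocation is MNW. Indeed, taking $r$ goods from a $q$-bundle multiplies its owner's utility by $1-r/(q+1)$, and multiplies the utility of player 1 by at most $1+r/q$. The product of these factors is
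$$1-\frac{r(r-1)}{q(q+1)}\le1.$$

If $n=q_K$, use $n\sigma_k$ many $q_k$-bundles for each $k<K$. By (3), this takes exactly $n-1$ owners. Let player 1 hold $n$ goods of value $1/n$. Then her utility is 1 and $\mathrm{RRS}_1=h_K$.

If $n\ge(K+1)q_{K+1}$, use $\lceil n\sigma_k\rceil$ many $q_k$-bundles for each $k\le K$. This takes at most $n-n/q_{K+1}+K\le n-1$ owners, and $\mathrm{RRS}_1\ge h_K$. Since $K$ is arbitrary, $\rho_n\to1/h$. ∎

One might hope to improve these factors by maximizing a different function of the utilities. This is impossible.

**Theorem 5.** *Fix $n$. If some welfarist mechanism satisfies a share on every public decision instance, then so does every MNW outcome. The same holds within private goods division, for any share that cannot decrease when a good is added.*

*Proof.* Suppose an MNW outcome $\mathbf c$ gives player $i$ less than her share. We first modify the instance so that meeting her share strictly lowers the Nash welfare and helps nobody else.

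Replace each issue $t$ by one with two alternatives: $c_t$, and an alternative giving $u^t_{\max}(i)$ to $i$ and zero to the others. For private goods, instead set to zero each other player's value for the goods she does not hold. In both cases $\mathbf c$ is still MNW and the share of $i$ is unchanged. Moreover, $u_j(\mathbf d)\le u_j(\mathbf c)$ for all outcomes $\mathbf d$ and all $j\ne i$.

If $u_i(\mathbf d)>u_i(\mathbf c)$, then for every $\varepsilon>0$,
$$\frac{u_i(\mathbf d)+\varepsilon}{u_i(\mathbf c)+\varepsilon}\prod_{j\in S\setminus\{i\}}\frac{u_j(\mathbf d)}{u_j(\mathbf c)}<1.\tag{4}$$
For $i\in S$, this holds because the first factor is less than $u_i(\mathbf d)/u_i(\mathbf c)$. For $i\notin S$, the product is zero by the maximality of $S$.

Now shift the utility of $i$ by $\varepsilon$, and every other utility by $\delta>0$, as follows.

- For public decisions, add $\delta$ to each other player's utility for both alternatives of issue 1. On each issue $t$, replace each utility $x$ of player $i$ by $(1-\eta)x+\eta u^t_{\max}(i)$. This preserves her issue maxima. It turns her total utility into $(1-\eta)(u_i+\varepsilon)$, where $\varepsilon=\eta n\,\mathrm{Prop}_i/(1-\eta)>0$.
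- For private goods, add for each player a good that only she values, at $\varepsilon$ for $i$ and at $\delta$ for the others. Every PO allocation gives each player her new good. Extend $\mathbf c$ in the same way.

Choose $\varepsilon$ so small that $\mathbf c$ still violates the share of $i$. Then choose $\delta$ so small that the finitely many inequalities (4) survive the shift. Other players outside $S$ contribute a factor $\delta/\delta=1$.

In the resulting instance $J$, all utilities under $\mathbf c$ are positive. There are constants $\kappa<1$ and $C$ such that every PO outcome $\mathbf d$ meeting the share of $i$ satisfies
$$\prod_ju_j(\mathbf d)\le\kappa\prod_ju_j(\mathbf c),\qquad0<u_i(\mathbf d)\le Cu_i(\mathbf c),\qquad0<u_j(\mathbf d)\le u_j(\mathbf c)\quad(j\ne i).\tag{5}$$

Suppose a welfarist mechanism always satisfies the share. Let $x^0=(1,\ldots,1)$. Given $x^r$, select a player with the smallest coordinate. Relabel $J$ so that she has the role of $i$, and rescale each player's utilities so that $\mathbf c$ has utility vector $x^r$. Let $x^{r+1}$ be the utility vector that the mechanism chooses. Then $x^{r+1}\succeq x^r$, and (5) applies.

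By (5), $\prod_jx^r_j\le\kappa^r$. So the player selected at step $r$ has coordinate at most $C\kappa^{r/n}$ in $x^{r+1}$, and it does not rise until she is next selected. Hence the coordinates of players selected infinitely often tend to zero.

Take $r$ after which no other player is selected. From then on, the other coordinates never rise. So $x^r$ Pareto dominates $x^{r'}$ for large $r'$, contradicting $x^{r'}\succeq x^r$. ∎

## 4 Simultaneous Satisfiability of Axioms

By Theorems 1 and 5, a constant fraction of these shares requires a mechanism that looks at more than utility vectors. We now construct one that keeps PO and Prop1.

**Theorem 6.** *Every public decision instance has an outcome that simultaneously satisfies PO, Prop1, RRS, $\frac34$-MMS and $\frac n{2n-1}$-TPS.*

The last factor is optimal by Example 2. A Pareto improvement can destroy Prop1, so we follow Kahana [14] and replace Prop1 by a utility target. We use the target in the following form.

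If $v_i(1)\ge\mathrm{Prop}_i$, put $T_i=0$. Otherwise, consider
$$\psi_i(\lambda)=\lambda+\sum_r(v_i(r)-\lambda)_+.$$
On $[0,v_i(1)]$, this function is continuous and nonincreasing, and it goes from $n\,\mathrm{Prop}_i$ to $v_i(1)$. Choose $\lambda_i$ in this interval with $\psi_i(\lambda_i)=\mathrm{Prop}_i$, and put
$$T_i=\mathrm{Prop}_i-\lambda_i=\sum_r(v_i(r)-\lambda_i)_+.\tag{6}$$

**Lemma 7** (cf. [14]). *If $u_i(\mathbf c)\ge T_i$, then Prop1 holds for player $i$.*

*Proof.* If $v_i(1)\ge\mathrm{Prop}_i$, switch her best issue. Otherwise, let $\gamma$ be her largest gain. If $\gamma\ge\lambda_i$, the claim follows from (6). If $\gamma<\lambda_i$, note that each issue gives her at least $(u^t_{\max}(i)-\gamma)_+$. So $u_i(\mathbf c)+\gamma\ge\psi_i(\gamma)\ge\mathrm{Prop}_i$. ∎

Set
$$\theta_i=\max\left\{\mathrm{RRS}_i,\ \tfrac n{2n-1}\mathrm{TPS}_i,\ T_i,\ \tfrac34\mathrm{MMS}_i\right\}.$$
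Regard the ranks $1,\ldots,m$ as private *items*, where item $r$ is worth $v_i(r)$ to player $i$. Append $3n$ worthless items. Player $i$ *accepts* a set worth at least $\theta_i$ to her. Initially all players are waiting, and $b$ denotes the current number of waiting players.

> **Algorithm 1.** Positions refer to the ordered list of items not yet handed out.
>
> *Phase 1.* While some waiting player accepts one of the sets of positions
> $$\{1\},\quad\{b,b+1\},\quad\{2b-1,2b,2b+1\},\quad\{1,2b+1\},$$
> hand the first such set in this list to a player who accepts it. She stops waiting.
>
> *Phase 2.* Open $b$ empty bags. Deal the items in order, in rounds, giving one item to each open bag per round. Deal the first round from left to right and all later rounds from right to left. As soon as a waiting player accepts a bag, close it and hand it to one such player, who stops waiting. Stop when the items or the players run out.

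Consider a bundle $B$ handed out while $b$ players wait, including its recipient. Items lying in open bags count as remaining. The bundle has two properties.

**(P1)** For every $k$, it contains at most $k$ of the first $kb$ remaining items.

**(P2)** Without its last item, it is accepted by no waiting player with a positive target.

In Phase 1, (P1) holds by inspection. Property (P2) follows from the order of the list, since a single item is worth at most $\{1\}$, and $\{2b-1,2b\}$ is worth at most $\{b,b+1\}$. In Phase 2, (P2) is immediate. For (P1), if $k<|B|$, then the first $kb$ remaining items are those dealt to the $b$ open bags in the first $k$ rounds.

**Lemma 8.** *Algorithm 1 hands every player a bundle that she accepts.*

*Proof.* Suppose player $i$ is never served, and drop the subscript $i$. Then $\theta>0$, since otherwise she would accept $\{1\}$.

List the bundles in the order in which they were handed out, followed by the $f\ge1$ bags still open at the end. This gives a partition $B_1,\ldots,B_n$ of all items. Each open bag, including $B_n$, is worth less than $\theta$ to her. We distinguish which term attains the maximum in $\theta$.

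*Case 1: $\theta=\mathrm{RRS}$.* By (P1) and induction, while $b$ players wait, at least $kb$ of the original items $1,\ldots,kn$ remain, for each $k\le p$. So the open bags are together worth at least $f\sum_kv(kn)=f\theta$, a contradiction.

*Case 2: $\theta=n\tau/(2n-1)$, where $\tau=\mathrm{TPS}$.* Truncate all item values at $\tau\le2\theta$. A singleton is now worth at most $2\theta$. By (P2), so is every larger bundle handed out, because its last item is its least valuable one. The truncated total is therefore less than $2\theta(n-1)+\theta=n\tau$, contradicting the definition of TPS.

*Case 3: $\theta=T$.* Then $\mathrm{Prop}=\theta+\lambda$. Call $(v(r)-\lambda)_+$ the *excess* of item $r$. By (6), the total excess is $\theta$.

Call $B_l$ *overfull* if $d_l=v(B_l)-\mathrm{Prop}>0$, and let $D$ be the sum of $d_l$ over overfull bundles. The bundles have average value $\mathrm{Prop}$, and $v(B_n)<\mathrm{Prop}-\lambda$. Hence $D>\lambda$. By (P2), every item of an overfull $B_l$ has value greater than $\lambda+d_l$, and so excess greater than $d_l$.

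Choose an overfull bundle $B_j$ with the fewest items, say $k+1$. Its total excess is
$$\theta+\lambda+d_j-(k+1)\lambda>\theta-k\lambda.$$
It suffices to find excess at least $kD$ outside $B_j$, since the total would then exceed $\theta$. To do so, we assign to each overfull $B_l$ a set of $k$ items outside $B_j$, each of excess at least $d_l$, using no item twice.

If $l<j$ or $d_l>d_j$, use $k$ items of $B_l$ itself.

For the other overfull bundles, including $B_j$, let $b=n-j+1$. By (P1), when $B_j$ was handed out, at least $k(b-1)$ remaining items outside $B_j$ preceded its last item. Each of these has excess greater than $d_j$, and none lies in an earlier bundle. At most $b-1$ overfull bundles have index $l\ge j$, because $B_n$ is not overfull. Those already treated used at most $k$ of these items each. So enough are left to give $k$ to each of the rest, all of which have $d_l\le d_j$.

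*Case 4: $\theta=\frac34\mathrm{MMS}$.* Scale so that $\theta=3/4$. We claim that throughout Phase 1, the remaining items can be split into $b$ parts worth at least 1 each.

The first three sets in the list consist of the last $k+1$ of the first $kb+1$ items, for $k=0,1,2$. Some part contains $k+1$ of the first $kb+1$ items. We can exchange these for the removed set without hurting any other part, and then dissolve that part.

The set $\{1,2b+1\}$ is removed only when she rejects the first and third sets, so it is worth less than $\frac34+\frac14=1$. If it lies in one part, dissolve that part. Otherwise, merge what is left of the two parts that it meets. This proves the claim.

Now fix $b$ and the positions at the start of Phase 2. Lower her values until every part is worth exactly 1, and sort them again. The value at each position can only fall, so every set she rejects is still worth less than $3/4$. The new values, which we again call $v$, can still be split into $b$ parts worth exactly 1. With $x=v(2b+1)$, the end of Phase 1 gives
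$$v(1)+x<\tfrac34,\qquad v(b+1)<\tfrac38,\qquad x<\tfrac14.$$

No bag closes in the first round, so bag $k$ starts with a pair of value $\pi_k=v(k)+v(2b+1-k)$. By (P2), its final value is at most $\max\{\pi_k,\frac34+x\}$. This bound is strict for a bag left open. The total value is $b$, so we reach a contradiction once we show
$$\sum_{k=1}^b\max\{\pi_k,\tfrac34+x\}\le b.\tag{7}$$
This is clear if every $\pi_k\le1$, so assume otherwise. Let $E(z)$ count the indices $k$ with $1-v(k)<z<v(2b+1-k)$. Then
$$\sum_k(\pi_k-1)_+=\int E(z)\,dz.$$

Take any $z$ with $E(z)>0$. Then $\frac14<z<\frac38$. Let $N(z)$ count the items worth more than $z$. Each index counted by $E(z)$ satisfies $2b+1-N(z)\le k\le N(1-z)$, so
$$N(z)+N(1-z)\ge2b+E(z).$$
A part containing an item above $1-z$ contributes 2 to the left side. Any other part contributes at most 3. Hence at least $E(z)$ parts contain three items above $z$. It follows that $z<\frac13$, and that these parts contain no item above $\frac12$.

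Let $E^*=\max_zE(z)\ge1$. We obtain three facts.

- Since $E$ vanishes outside $(\frac14,\frac13)$, we have $\sum_k(\pi_k-1)_+\le E^*/12$.
- Since $v(1)>1-z>\frac23$, we have $x<\frac1{12}$, and so $\frac34+x<\frac78$.
- At most $b-E^*$ items exceed $\frac12$. So $\pi_k<\frac12+\frac38=\frac78$ for the last $E^*$ indices $k$.

The left side of (7) is therefore at most $b+E^*/12-E^*/8<b$. ∎

*Proof of Theorem 6.* We convert ranks into turns, as in [4, 14]. For $r=1,\ldots,m$, the holder $i$ of item $r$, if there is one, chooses her favorite alternative on her best undecided issue. At most $r-1$ issues have been decided, so this turn gives her at least $v_i(r)$. Decide any leftover issues arbitrarily.

By Lemma 8, every player gets at least $\theta_i$. Make Pareto improvements until the outcome is PO. All targets are still met, and Prop1 follows from Lemma 7. ∎

## 5 Computational Complexity

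Finding an outcome that satisfies RRS and PO is NP-hard [7, Corollary 13]. So Theorem 6 has no polynomial time version unless P = NP. Without PO, almost nothing else is lost.

**Corollary 9.** *For every fixed $\varepsilon>0$, an outcome satisfying Prop1, RRS, $(\frac34-\varepsilon)$-MMS and $\frac n{2n-1}$-TPS can be found in polynomial time.*

*Proof.* The values $\mathrm{RRS}_i$, $\mathrm{TPS}_i$ and $T_i$ are found by sorting and solving piecewise linear equations in one variable. Woeginger's approximation scheme [17] finds $\mu_i\in[(1-\varepsilon)\mathrm{MMS}_i,\mathrm{MMS}_i]$ in polynomial time. Case 4 of Lemma 8 applies unchanged with $\mu_i$ in place of $\mathrm{MMS}_i$. Run Algorithm 1 and convert ranks into turns. ∎

## 6 Discussion

Theorems 1 and 3 close the two gaps that [7] left in its analysis of MNW, and Theorem 5 shows that no other welfare objective can improve the resulting factors. For private goods, we have determined $\rho_n$ for $n=2,6,42,\ldots$ and in the limit, but not for every individual $n$.

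In Theorem 6, the TPS factor is optimal, but the MMS factor is below what is known for MMS alone. We do not know whether every achievable MMS factor can be combined with PO, Prop1 and RRS. The first three cases of Lemma 8 use only (P1), (P2) and the fact that an unserved player rejects all open bags. They would therefore carry over to any better MMS algorithm with these properties.

## References

1. H. Akrami, J. Garg, E. Sharma, S. Taki. Simplification and improvement of MMS approximation. IJCAI 2023.
2. H. Akrami, N. Rathi. Achieving maximin share and EFX/EF1 guarantees simultaneously. AAAI 2025.
3. M. Babaioff, T. Ezra, U. Feige. On best-of-both-worlds fair-share allocations. arXiv:2102.04909.
4. S. Bouveret, M. Lemaître. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. *Autonomous Agents and Multi-Agent Systems* 30, 2016.
5. I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah, J. Wang. The unreasonable fairness of maximum Nash welfare. EC 2016.
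6. K. F. Celine, W. Suksompong, N. Teh. Characterizing maximum Nash welfare: envy-freeness and proportionality. arXiv:2610.36712.
7. V. Conitzer, R. Freeman, N. Shah. Fair public decision making. EC 2017; arXiv:1611.04034.
8. B. Fain, K. Munagala, N. Shah. Fair allocation of indivisible public goods. EC 2018.
9. S. P. Fekete, J. Schepers. New classes of fast lower bounds for bin packing problems. *Mathematical Programming* 91, 2001.
10. J. Garg, P. Kulkarni, A. Murhekar. On fair and efficient allocations of indivisible public goods. FSTTCS 2021.
11. J. Garg, S. Taki. An improved approximation algorithm for maximin shares. EC 2020.
12. M. Ghodsi, M. Hajiaghayi, M. Seddighin, S. Seddighin, H. Yami. Fair allocation of indivisible goods: improvements and generalizations. EC 2018.
13. X. Huang, S. Zhou. An FPTAS for 7/9-approximation to maximin share allocations. Preprint, 2025.
14. I. Kahana. An algorithm for fair and Pareto optimal public decisions. arXiv:2612.24407.
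15. C. C. Lee, D. T. Lee. A simple on-line bin-packing algorithm. *Journal of the ACM* 32, 1985.
16. A. W. Marshall, I. Olkin, B. C. Arnold. *Inequalities: Theory of Majorization and Its Applications*. Springer, 2011.
17. G. J. Woeginger. A polynomial-time approximation scheme for maximizing the minimum machine completion time. *Operations Research Letters* 20, 1997.
18. S. M. Yuen, W. Suksompong. Extending the characterization of maximum Nash welfare. arXiv:2301.03798.

## Appendix: Proof of Lemma 4

Dividing the hypothesis by $Q$ and letting $Q\to\infty$ gives $\sum_js_j\le1$.

Now take $Q=q_k+1$ and write $w_j=\lceil Qs_j\rceil-1\ge0$. Since $s_k>1/Q$, we have $w_k\ge1$. For $j<k$, the numbers $q_k\sigma_j$ are integers, and by (3) they sum to $Q-2$. So the hypothesis forces $w_j\le q_k\sigma_j-1$ for some $j<k$. For this $j$,
$$s_j\le\sigma_j-\frac{\sigma_j}Q\le\sigma_j-\frac{\sigma_{k-1}}Q.\tag{8}$$
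In particular, $k\ge2$. If $k=2$, then (8) gives $s_1\le\frac13<s_2$, which is impossible. So $k\ge3$.

Put $q=q_{k-1}\ge2$, so that $Q=q^2+q+1$ and $\sigma_{k-1}(1-1/Q)=q/Q$. Compare $(s_j)$ with the sequence
$$\left(\sigma_1,\ldots,\sigma_{k-2},\ \frac qQ,\ \frac{q+1}{qQ}\right),$$
whose total is 1 by (3). The first $k-2$ prefix inequalities of Lemma 2 hold by the choice of $k$. The next follows from (8), and the rest follow from $\sum_js_j\le1$. Taking $\varphi(s)=s/(1-s)$ gives
$$\sum_j\frac{s_j}{1-s_j}\le h_{k-2}+\frac q{q^2+1}+\frac{q+1}{q^3+q^2-1}.$$

The last two terms satisfy
$$\frac q{q^2+1}=\frac1q-\frac1{q^3+q}\le\frac1q-\frac1{q^3+q^2}$$
and
$$\frac{q+1}{q^3+q^2-1}=\frac1{q^2}+\frac1{q^2(q^3+q^2-1)}\le\frac1{q^2}+\frac1{q_{k+1}}.$$
Since $q_{k+1}=q(q+1)Q$, the last step is equivalent to $q^4\ge2q^2+3q+1$, which holds for $q\ge2$.

Finally, $\frac1{q^2}-\frac1{q^3+q^2}=\frac1{q(q+1)}=\frac1{q_k}$. The sum is therefore at most
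$$h_{k-2}+\frac1{q_{k-1}}+\frac1{q_k}+\frac1{q_{k+1}}=h_{k+1}.\qquad∎$$
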